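# Narrowing the Light Gluino Gap with Scouting Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluinos that decay promptly to three light-flavor quarks are not excluded by any direct search for masses of 51–70 GeV. The best direct limit there, from UA2 data, is 2–3 times the predicted cross-section. We derive a stronger limit from the goodness of fit that CMS reports for its merged-trijet scouting spectrum, which is sensitive to a gluino even when the peak lies somewhat below the fitted range. Under four stated assumptions about the signal and the fit, we exclude $m_{\tilde g}\geq0.90\,x_0$ within the gap at 95% CL, where $x_0$ is the lower end of that range. The least favorable value, $x_0=70$ GeV, moves the direct bound from 70 to 63 GeV. The whole gap is excluded if $x_0\leq56$ GeV. We have not determined $x_0$ or tested the assumptions in simulation, so we do not claim that the gap is closed.

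## 1 Introduction

LHC limits on the gluino mass exceed a TeV for most decays, but very light gluinos can escape them if they decay to jets with no missing energy. The standard example is the $R$-parity violating decay $\tilde g\to jjj$ [1]. LEP event shapes exclude $m_{\tilde g}<51$ GeV for any decay [2], and the CDF three-jet search becomes sensitive near 76 GeV [3]. Evans and McKeen [4] pointed out the gap between these masses. From the seven six-jet events seen by UA2 [5], they obtained a limit of 2–3 times the gluino cross-section, after allowing 33% for signal modeling. They also noted a wider gap for decays to four or more partons, and proposed covering both with jet substructure. Substructure methods for boosted gluinos had been studied in refs. [6, 7].

CMS has since reduced both gaps. Decays to five quarks are excluded down to 100 GeV [8], and a search in trigger-level ("scouting") data excludes decays to three quarks from 70 GeV to 1.7 TeV [9]. To our knowledge, ref. [4] remains the strongest direct limit on $\tilde g\to jjj$ at 51–70 GeV.

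There are also indirect bounds from the running of $\alpha_s$ [10, 11]. Llorente and Nachman [11] find a limit near 300 GeV at their nominal scale choice, using a calculation in which the gluino enters only through the running coupling. Ref. [4] discusses the difficulties of this approach for observables with several scales. Our concern here is with direct limits.

The CMS exclusion stops at 70 GeV although the sensitivity there is still very high: the same search excludes electroweak higgsino production at that mass. A 70 GeV gluino would put several hundred thousand events into the selected sample. A somewhat lighter gluino would leave a large, steep feature at the low end of the spectrum, and this would spoil the background-only fit. In this work we turn that observation into a limit.

In the next section we describe the CMS search and our model of its fit. We then estimate the gluino yield and derive a lower bound on the $\chi^2$ it would add, for any position of the peak relative to the fitted range. We end with what remains open. The calculation is analytic. From ref. [9] it uses only information printed in the text, and not the binned data.

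## 2 The CMS Scouting Search

The merged-trijet search [9] uses 128 fb$^{-1}$ of 13 TeV data. It selects two trimmed $R=0.8$ jets with $p_T>300$ GeV and $|\eta|<2.4$. Each jet must pass a mass-decorrelated cut on $\tau_{32}$ that accepts 5% of simulated QCD jets. The jet masses must satisfy $|m_1-m_2|/(m_1+m_2)<0.15$. The spectrum of $x=(m_1+m_2)/2$ is fitted with a Gaussian process with a radial basis function kernel [12], together with simulated $t\bar t$ events.

We use the following statements from ref. [9].

- Signals are modeled as Gaussians with a relative width of 9.1%. The uncertainty on the peak position is 3.5%.
- The signal acceptance after all cuts lies between $10^{-5}$ and $6\times10^{-5}$.
- The top quark peak is clearly observed, at a rate within 7% of the prediction.
- The background-only fit has a $\chi^2$ $p$-value of 0.21.

The text does not give the lower end $x_0$ of the fitted range, so we keep it as a parameter. Since CMS fits for a peak at 70 GeV, we take $x_0\leq70$ GeV. If the range contains that peak out to two standard deviations, then $x_0\leq57.3$ GeV.

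Let $x_p$ be the position of the gluino peak and $w=0.091\,x_p$ its width. We divide the spectrum into intervals of width $w$, starting at $x_0$. Our model of the fit consists of three assumptions.

**(A) Statistic.** The reported $\chi^2$ uses the statistical errors of the bins and has $\nu\leq250$ degrees of freedom. We idealize each interval as a union of bins.

**(B) Background size.** Each interval near the peak contains at most $\bar B=3.5\times10^4$ Standard Model events.

**(C) Smoothness.** Over four consecutive intervals, about 18–25 GeV, the fitted background differs from the true Standard Model background by at most a quadratic polynomial in $x$. The coefficients of this polynomial are unrestricted.

The number in (B) comes from the following estimate. The asymmetry cut requires $|\ln(m_1/m_2)|<0.302$, and each interval we use spans at most 0.10 in $\ln x$. Treat the two jets as independent, with a probability density of at most $p$ per unit $\ln m$. An interval then contains at most

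$$
\mathcal L\,\sigma_{jj}\,(0.05)^2\,p^2\,(0.604)(0.10) \tag{2.1}
$$

events. We take $\sigma_{jj}=7$ nb as a round figure for two jets above 300 GeV. We take $p=0.5$, which would put half of all jets within one $e$-fold in mass. These are our own estimates, and they give $3.4\times10^4$.

Assumption (C) matters most. To check that it is reasonable, we compare it with a polynomial fit to the whole spectrum. Suppose a polynomial of degree $d$ is fitted to $n$ equal bins with equal errors, and an excess is added to the first bin. By the standard formula for the endpoint leverage, the fraction of the excess's $\chi^2$ that survives the fit is

$$
\prod_{j=0}^{d}\frac{n-1-j}{n+j}. \tag{2.2}
$$

Assumption (C) has $n=4$ and $d=2$, which gives 0.050. A degree-nine polynomial on 36 bins from 57 to 237 GeV gives 0.058. At the edge of the spectrum, (C) is therefore slightly more flexible than this ten-parameter fit.

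Such a fit would nearly erase the top quark. Near 173 GeV it follows wave numbers up to about

$$
k_c=\frac{10}{\sqrt{(173-57)(237-173)}}\ {\rm GeV}^{-1}=0.116\ {\rm GeV}^{-1}.
$$

A Gaussian of width 15.7 GeV then keeps only a fraction ${\rm erfc}(15.7\,{\rm GeV}\times k_c)\approx0.01$ of its $\chi^2$. CMS sees the top clearly, using a kernel with a single correlation length. This indicates that its background model is stiffer than (C) allows, although it does not prove (C).

## 3 Limits on gluinos from the merged-trijet spectrum

We first need the signal yield. With squarks decoupled, the 13 TeV cross-section for 200 GeV gluinos is 3.57 nb at NLO+NLL [13]. Up to scaling violations, a pair production cross-section has the form $\alpha_s^2(m)\,m^{-2}F(m/\sqrt s)$. Top and gluino pairs are both produced mainly by gluon fusion, so we take the variation of $F$ from top production.

Gluino masses of 200 and 70 GeV correspond to top production at 11.2 and 32.0 TeV. Power-law interpolation between the top cross-sections of 0.253, 0.832 and 35 nb at 8, 13 and 100 TeV [14, 15] gives 0.58 and 4.3 nb at these energies. Therefore

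$$
\sigma_{\tilde g\tilde g}(70\ {\rm GeV})\simeq3.57\ {\rm nb}\left(\frac{200}{70}\right)^2\left(\frac{0.123}{0.106}\right)^2\frac{4.3}{0.58}=290\ {\rm nb}. \tag{3.1}
$$

We take the quoted acceptance range to cover the CMS gluino samples, and use its lower end. This gives

$$
N_{70}=290\ {\rm nb}\times10^{-5}\times128\ {\rm fb}^{-1}=3.7\times10^5. \tag{3.2}
$$

Lowering the mass does not reduce the production rate above the $p_T$ threshold. To see this, fix $p_T$ and the two rapidities, and define $c=\cosh(y_1-y_2)\geq1$ and $r=m^2/(m^2+p_T^2)$. At leading order the gluino matrix elements differ from those of a heavy quark only by color factors that depend on $c$ [16, 17]. The mass dependence of $|\mathcal M|^2/\hat s^2$ is

$$
h_{gg}=(1-r)^2(c+2r-2r^2),\qquad h_{q\bar q}=(1-r)^2(c+r).
$$

Both decrease with $r$, because

$$
h_{gg}'=2(1-r)(1-c-5r+4r^2)\leq0,\qquad h_{q\bar q}'=(1-r)(1-2c-3r)\leq0. \tag{3.3}
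$$

A smaller mass also lowers both parton momentum fractions, which raises the parton luminosity.

The efficiency of the jet cuts may fall with the mass, and the quoted acceptances indicate how quickly. Between 100 and 70 GeV, the scaling in eq. (3.1) raises the cross-section by a factor of 4.4, while the acceptance falls by at most a factor of 6. The yield thus falls by at most 27% over a mass ratio of 0.70. The whole gap spans a ratio of $51/70=0.73$. We adopt the same 33% allowance as ref. [4], and also shift the peak down by its quoted uncertainty. This is our last assumption.

**(D) Signal.** For $51\leq m_{\tilde g}\leq70$ GeV, the signal has the Gaussian form used by CMS, with $x_p\geq0.965\,m_{\tilde g}$ and a yield $N\geq0.67\,N_{70}=2.48\times10^5$.

We now bound the effect of this signal on the fit. Let $n_i$ be the expected content of bin $i$, including gluinos, and let $f_i$ be the background-only fit to it. The $\chi^2$ statistic acquires the noncentrality

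$$
\lambda=\sum_i\frac{(n_i-f_i)^2}{n_i}. \tag{3.4}
$$

Its mean is then $\nu+\lambda$ and its variance is $2\nu+4\lambda$. In the Gaussian approximation, the reported $p$-value corresponds to $\chi^2_{\rm obs}=\nu+0.81\sqrt{2\nu}$. The CL$_s$ criterion [18] excludes the signal at 95% CL if $P(\chi^2\leq\chi^2_{\rm obs})\leq0.05\times0.79$, that is, if

$$
\lambda-0.81\sqrt{2\nu}\geq1.76\sqrt{2\nu+4\lambda}. \tag{3.5}
$$

For every $\nu\leq250$, this holds when $\lambda\geq\lambda_0=67$.

Choose four consecutive intervals in the fitted range, the first starting at $x_p+\kappa w$. Give the bins in these intervals the weights $v_i=1,-3,3,-1$ respectively, and give all other bins zero weight. The Cauchy–Schwarz inequality gives

$$
\lambda\geq\frac{\left[\sum_iv_i(n_i-f_i)\right]^2}{\sum_iv_i^2n_i}. \tag{3.6}
$$

These weights form a third difference, which vanishes on any quadratic. By (C), only the gluino contributes to the numerator. By (B), the background contributes at most $(1+9+9+1)\bar B$ to the denominator. Writing $Q$ for the upper tail probability of the standard normal distribution, we obtain

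$$
\lambda\geq\frac{N^2\Delta(\kappa)^2}{20\bar B+NW(\kappa)}, \tag{3.7}
$$

where

$$
\begin{aligned}
\Delta(\kappa)&=Q(\kappa)-4Q(\kappa+1)+6Q(\kappa+2)-4Q(\kappa+3)+Q(\kappa+4),\\
W(\kappa)&=Q(\kappa)+8Q(\kappa+1)-8Q(\kappa+3)-Q(\kappa+4).
\end{aligned} \tag{3.8}
$$

The right side of eq. (3.7) increases with $N$. It reaches $\lambda_0$ at

$$
N_{95}=\frac{\lambda_0W+\sqrt{\lambda_0^2W^2+80\lambda_0\bar B\Delta^2}}{2\Delta^2}, \tag{3.9}
$$

and all larger yields are excluded.

It remains to choose the window. The function $\Delta$ has zeros, so a single choice would miss some masses. Let $k=(x_0-x_p)/w$, which is positive when the peak lies below the fitted range. The available windows have $\kappa=k,k+1,k+2,\ldots$, and we choose among them as follows.

- If $k\leq-0.5$, we take the window with $-1.5<\kappa\leq-0.5$.
- If $-0.5<k\leq1.3$, we take the window with $0.3<\kappa\leq1.3$.
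- If $k>1.3$, we take $\kappa=k$.

To bound $|\Delta|$ on these ranges, let $\phi$ be the standard normal density. Differentiating eq. (3.8) gives $\Delta'(\kappa)=-\phi(\kappa)P(e^{-\kappa})$, with

$$
P(q)=1-4e^{-1/2}q+6e^{-2}q^2-4e^{-9/2}q^3+e^{-8}q^4. \tag{3.10}
$$

This polynomial is convex on $0\leq q\leq4.5$, since $P''=1.624-0.267q+0.004q^2$ is positive there. Its signs at $\kappa=-1.5,\,-0.5,\,0.3,\,1.3$ are $+,-,-,+$. Hence $\Delta$ has one minimum in $(-1.5,-0.5)$, has one maximum in $(0.3,1.3)$, and decreases for $\kappa>1.3$. Its values at the endpoints are

| $\kappa$ | $-1.5$ | $-0.5$ | $0.3$ | $1.3$ | $1.7$ | $2.0$ |
|---|---|---|---|---|---|---|
| $\Delta$ | $-0.2425$ | $-0.1665$ | $0.0573$ | $0.0568$ | $0.0313$ | $0.0175$ |

On each of our ranges, $|\Delta|$ is therefore smallest at an endpoint. We bound $W$ by the decreasing function $Q(\kappa)+8Q(\kappa+1)$, evaluated at the left endpoint. Finally, by (D), the condition $k\leq k_{\max}$ holds whenever

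$$
m_{\tilde g}\geq m_{\min}=\frac{x_0}{0.965\,(1+0.091\,k_{\max})}. \tag{3.11}
$$

Table 1 gives the resulting limits. The ratio $\mu_{95}=N_{95}/(2.48\times10^5)$ is the excluded cross-section in units of the gluino cross-section. The corresponding ratio in ref. [4] is 2–3.

| $k_{\max}$ | $\lvert\Delta\rvert\geq$ | $W\leq$ | $N_{95}$ | $\mu_{95}$ | $m_{\min}/x_0$ | $m_{\min}$ for $x_0=70$ | $m_{\min}$ for $x_0=57.3$ |
|---|---|---|---|---|---|---|---|
| $-0.5$ | 0.166 | 6.5 | $5.0\times10^4$ | 0.20 | 1.086 | 76.0 | 62.2 |
| $1.3$ | 0.0567 | 1.16 | $1.34\times10^5$ | 0.54 | 0.927 | 64.9 | 53.1 |
| $1.7$ | 0.0313 | 0.19 | $2.25\times10^5$ | 0.91 | 0.897 | 62.8 | 51.4 |
| $2.0$ | 0.0175 | 0.073 | $4.0\times10^5$ | 1.6 | 0.877 | 61.4 | 50.2 |

*Table 1. Limits at 95% CL on $\tilde g\to jjj$ under assumptions (A)–(D). Each row applies to the masses in the gap with $m_{\tilde g}\geq m_{\min}$. Masses are in GeV.*

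The third row has $\mu_{95}<1$. Under (A)–(D), gluinos decaying to three light quarks are therefore excluded for

$$
\max(51\ {\rm GeV},\ 0.90\,x_0)\leq m_{\tilde g}\leq70\ {\rm GeV}. \tag{3.12}
$$

This range contains 63–70 GeV for every $x_0\leq70$ GeV. It extends below 52 GeV if the fit contains the 70 GeV template out to two standard deviations, and it is the whole gap if $x_0\leq56$ GeV. A Dirac gluino has twice the cross-section, so the last row excludes it down to $0.88\,x_0$.

Eq. (3.7) also shows how far the inputs can be relaxed. Consider the second row, which covers at least 65–70 GeV. That exclusion survives any one of the following changes:

- a background 3.8 times larger than in (B);
- a signal yield as low as 37% of $N_{70}$;
- a violation of (C) by a third difference of up to 5900 events.

It does not survive a much more flexible background. If (C) is replaced by a free cubic over five intervals, we must use a fourth difference. The factor 20 in eq. (3.7) then becomes 70, and $\Delta(1.3)$ becomes 0.048. The limit at $k=1.3$ weakens to $\mu_{95}\approx1.1$, which improves on UA2 but is no longer an exclusion. Conversely, a background of $1.2\times10^4$ events per interval with $\nu=50$ would strengthen the second row by more than a factor of two.

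## 4 Discussion

We have shown that, under assumptions (A)–(D), the quality of the CMS merged-trijet fit excludes three-jet gluinos below the lowest mass that CMS tested. The direct bound moves from 70 GeV to at most 63 GeV, which removes over a third of the remaining gap.

This falls short of closing the gap. The reach below 63 GeV depends on $x_0$, and the assumptions rest on the estimates given above rather than on a reproduction of the CMS analysis. The binned spectrum would fix $x_0$, $\bar B$ and $\nu$. It would also allow the third difference in eq. (3.6) to be measured directly, replacing our threshold of $\sqrt{\lambda_0}\approx8$ standard deviations by about two. Checking (D) requires a detector simulation. This matters most near 51 GeV, where the extrapolation is longest, and for $k>1$, where the limit relies on the upper flank of the peak.

The same bound applies to decays to $n\geq4$ partons, provided they give a peak of the same width. At masses it tested, CMS reports no local excess above $2.6\sigma$, so $\sqrt{\lambda_0}$ can be replaced by $2.6+1.645$. The first row of table 1 then gives $N_{95}=2.4\times10^4$ for masses of 76–100 GeV, below the range of ref. [8]. This is about 6% of $N_{70}$. Such gluinos are excluded if their efficiency per jet exceeds roughly a quarter of that for the 70 GeV three-quark signal. We have not computed this efficiency.

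CMS searches for single boosted resonances reach 50 GeV [19, 20], but they cannot be recast by rate alone. They predict the background from jets that fail a two-prong tagger, and that sample would also contain the gluino peak. The net signal is proportional to the difference between the gluino and QCD tagging efficiencies, which may be small. The scouting search has no such cancellation, so extending its mass scan to 51 GeV is the most direct way to settle the three-jet gap.
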